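\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{assumption}{Assumption}
\newtheorem*{notation}{Notation}
\newtheorem*{organization}{Organization}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

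\title{\bfseries Cram\'er-type moderate deviations under dependence:\\ optimal ranges and variance-scaled errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a Cram\'er-type theorem for random variables that satisfy a Stein identity of order $m\geq2$. The constants do not depend on $m$, and the kernel may have unbounded support. Under standard normalization, the theorem gives a two-sided tail estimate on the whole range $x=O(\sqrt n)$ and a saddlepoint approximation with vanishing relative error for $x=o(n^{(m-1)/(2m)})$. The previous range was $n^{(m-1)/(2m+2)}$. Both conclusions are optimal, already for bounded locally dependent sums. For a sum of unit variance with summands bounded by $\delta$ and a dependency graph of maximal degree less than $\kappa$, we obtain the complete Cram\'er expansion with error $O\{(1+x)\kappa\delta\log(e\kappa)\}$. This bound does not involve the number $n$ of summands, and it replaces the known error $O\{(1+x)n\kappa^2\delta^3\}$. The logarithm is absent for finitely dependent fields on a lattice and for local statistics. We also obtain the complete expansion in the generalized combinatorial central limit theorem.
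\end{abstract}

\section{Introduction}

Consider a standardized random variable $W$ built from dependent summands. We ask how far into the tail $\p(W>x)$ can be approximated with a small relative error, and how small that error can be. Put $\psi(t)=\log\E e^{tW}$ and
\[
 \Lambda(x)=\frac{x^2}2-\sup_t\{tx-\psi(t)\}.
\]
If $W$ is the standardized sum of $n$ i.i.d.\ variables with an exponential moment, the theorem of \citet{C1938} (see \citealp[Chapter~8]{P1975}) states that
\begin{equation}\label{cramer}
 \frac{\p(W>x)}{1-\Phi(x)}=e^{\Lambda(x)}\bigl[1+O\{(1+x)\eps\}\bigr],
 \qquad 0\leq x\leq c/\eps,
\end{equation}
with $\eps\asymp n^{-1/2}$. Here $\Phi$ is the standard normal distribution function. The exponent is given by the Cram\'er series, which begins with $\Gamma_3x^3/6+(\Gamma_4-3\Gamma_3^2)x^4/24$, where $\Gamma_j=\cum_j(W)$.

There are two general approaches under dependence. The cumulant method derives \eqref{cramer} from the condition
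\begin{equation}\label{stat}
 |\cum_j(W)|\leq j!\,\eps^{j-2},\qquad j\geq3;
\end{equation}
see \citet{SS1991} and \citet[Theorem~2.1]{DJS2022}. It requires information at every order. It was applied to finitely dependent sequences by \citet{H1982} and to dependency graphs by \citet{FMN2016}. For recent results under weak dependence, see \citet{Ji2026}.

Stein's method needs only one identity of finite order. \citet{CFS2013} and \citet{LZ2023} reached $x=O(n^{1/6})$ in this way, and \citet{FLS2020} reached $O(n^{1/4})$ for local statistics. The closest work to ours is \citet{LLL2026}. From an identity of fixed order $m\geq3$ with boundedly supported kernels, they obtained an expansion for $x=O(n^{(m-1)/(2m+2)})$, which gives $O(n^{3/10})$ in their fourth-order application to local dependence. They left unbounded kernels to future work.

Our main result, Theorem~\ref{main}, contains their general theorem and determines how far an identity of order $m$ can reach. With the cumulant polynomial in the exponent, a two-sided estimate holds for all $x=O(\sqrt n)$. With the exact exponent $\Lambda$, the relative error is
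\[
 O\Bigl(\frac{1+x}{\sqrt n}+\frac{x^m}{n^{(m-1)/2}}\Bigr),
\]
one power of $x$ better than before. It tends to zero for $x=o(n^{(m-1)/(2m)})$, which is $o(n^{3/8})$ when $m=4$. One might hope for \eqref{cramer} on the whole range. Proposition~\ref{sharp} shows that this is false at every fixed order, and that the exponent $(m-1)/(2m)$ is exact.

Like \citet{LLL2026}, we tilt the measure and recenter the Stein identity. We then test the identity on complex exponentials only, as in \citet{T1980}, and smooth with a polynomially decaying density whose Fourier transform has compact support. The terms of all orders combine into one first-order differential equation for the smoothed density. This equation bounds the density directly, so no recursive concentration inequality is needed. It also controls short intervals in proportion to their length, which saves the factor $x$.

Our principal application concerns $n$ summands bounded by $\delta$, with a dependency graph whose closed neighborhoods have at most $\kappa$ vertices. The cumulant bound of \citet{FMN2016} gives \eqref{cramer} with $\eps\asymp n\kappa^2\delta^3$. The same quantity appears in \citet{LLL2026}. It can be far larger than the natural scale $\kappa\delta$, and it gives no information when the summands cancel strongly. Theorem~\ref{graph} proves \eqref{cramer} and \eqref{stat} with
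\[
 \eps=C\kappa\delta\log\bigl(e\min\{\kappa,\,n\kappa\delta^2\}\bigr).
\]
The new ingredient is a positivity argument showing that the variance of $W$ controls its variance under all small tilts, with a loss that depends only on $\kappa$. An idea of \citet{MS2019} turns this loss into a logarithm. We remove the logarithm for finitely dependent fields on a lattice and for local statistics. We do not know whether it is needed for general graphs. Finally, Theorem~\ref{cclt} gives \eqref{cramer} for permutation sums.

\begin{notation}
The letters $c$ and $C$ denote positive absolute constants whose values may vary. The symbols $O(\cdot)$ and $\asymp$ involve absolute constants unless a subscript is shown or parameters are said to be fixed. We write $\phi=\Phi'$, $\I(\cdot)$ for an indicator, $\#A$ for a cardinality, and $X_A=(X_i)_{i\in A}$.
\end{notation}

\begin{organization}
Section~\ref{s2} contains the general theorem and Section~\ref{s3} its applications. Section~\ref{s4} deduces the theorem from two auxiliary estimates, which are proved in Section~\ref{s6}. The applications are proved in Section~\ref{s5}, using lemmas established in Appendices~\ref{aA} and~\ref{aB}.
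\end{organization}

\section{Main results}\label{s2}

Fix an integer $m\geq2$ and numbers $T\geq0$ and $\eps>0$. Suppose that $\E\{(1+|W|)e^{tW}\}<\infty$ for $0\leq t\leq T$. Write $M(t)=\E e^{tW}$, and let $\p_t$ be the measure with density $e^{tW-\psi(t)}$ and $\E_t$ its expectation. For real numbers $\Gamma_3,\Gamma_4,\ldots$, put
\[
 \Gamma(z)=\frac{z^2}2+\sum_{j\geq3}\frac{\Gamma_jz^j}{j!}.
\]
Typically $\Gamma_j=\cum_j(W)$ for $j\leq m$ and $\Gamma_j=0$ for $j>m$, but this is not required.

\begin{assumption}[B1]
There are real random variables $R_1,\ldots,R_m$ and a random signed measure $K$ on $\mathbb R$ such that
\begin{align}\label{stein}
 \E\{Wf(W)\}={}&\E f'(W)+\sum_{j\geq3}\frac{\Gamma_j}{(j-1)!}\E f^{(j-1)}(W)\notag\\
 &+\sum_{j=1}^m\E\{R_jf^{(j-1)}(W)\}+\E\int f^{(m)}(W+u)K(du)
\end{align}
for $f(w)=e^{zw}$, whenever $|z|\leq1/(2\eps)$ and $0\leq\re z\leq T$.
\end{assumption}

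The scalar remainders are bounded in mean, and the kernel is bounded conditionally.

\begin{assumption}[B2]
There are constants $r_j$ with $\E_t|R_j|\leq r_j$ for $0\leq t\leq T$ and $1\leq j\leq m$.
\end{assumption}

\begin{assumption}[B3]
There is a constant $\vartheta$ with $\E\{\int e^{|u|/\eps}|K|(du)\mid W\}\leq\vartheta$ almost surely.
\end{assumption}

The last assumption fixes the scale $\eps$.

\begin{assumption}[B4]
We have $\vartheta\leq\eps^{m-1}$, and $|\Gamma_j|\leq j!\,\eps^{j-2}$ for $j\geq3$.
\end{assumption}

The errors are expressed through
\[
 r(t)=\sum_{j=1}^mr_jt^{j-1},\qquad \omega(t)=r(t)+\vartheta t^m,\qquad
 \Delta=\eps+r_1+\sum_{j=2}^mr_j\eps^{2-j}.
\]

\begin{theorem}\label{main}
There is an absolute constant $c>0$ for which the following holds under {\rm(B1)--(B4)} when $\Delta\leq c$.

\smallskip\noindent{\rm(i)} Let $0\leq t\leq\min\{T,c/\eps\}$ and $\omega(t)\leq1$. If $x=\psi'(t)$ or $x=\Gamma'(t)$, then
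\begin{equation}\label{main1}
 \p(W>x)=e^{\psi(t)-tx+t^2/2}\{1-\Phi(t)\}
 \Bigl[1+O\bigl\{(1+t)(\Delta+r(t))+\vartheta t^m\bigr\}\Bigr].
\end{equation}

\noindent{\rm(ii)} Let $0\leq x\leq c/\eps$. The equation $\Gamma'(\lambda)=x$ has a unique solution $\lambda\in[0,2x]$. Put $L(x)=\Gamma(\lambda)-\lambda x+x^2/2$. If $2\lambda\leq T$, then
\begin{equation}\label{main2}
 \frac{\p(W>x)}{1-\Phi(x)}=\exp\Bigl[L(x)+O\bigl\{(1+x)(\Delta+\omega(2\lambda))\bigr\}\Bigr].
\end{equation}
The implied constants are absolute. In particular, they do not depend on $m$.
\end{theorem}

\begin{remark}
Assume (A1)--(A4) of \citet{LLL2026} and use their notation. Merge their two kernels into one measure $K$, and take $T=\lambda$, $r_j=r_{m,j}(\lambda)$, $\vartheta=e\vartheta_m$ and
\[
 \eps=e\max\Bigl\{\rho_m,\ \vartheta_m^{1/(m-1)},\ \max_j\Gamma_{j,0}^{1/(j-2)}\Bigr\}.
\]
Then (B1)--(B4) hold and $\Delta+\omega(\lambda)\leq C_m\Delta_m(\lambda)$. Lemma~\ref{mgf} gives $|\psi(\lambda)-\Gamma(\lambda)|\leq e\kappa_m(\lambda)$. Hence part (i) implies their Theorem~2.1 when $\Delta_m(\lambda)$ is small. Otherwise that theorem reduces to Chernoff's bound. Its range is $x=O(\eps^{-(m-1)/(m+1)})$, whereas ours is $x=O(\eps^{-1})$. Their support condition can be dropped, since (A3) alone gives (B3) for $\eps\geq1/T_m$.
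\end{remark}

\begin{remark}\label{analytic}
If $W$ is standardized and satisfies \eqref{stat}, we may take $\Gamma=\psi$, $R_j=0$, $K=0$ and $T=1/(2\eps)$. Then \eqref{main2} is \eqref{cramer} for $\eps\leq c$, and for larger $\eps$ the formula \eqref{cramer} follows from Chernoff's bound. Thus the classical result of the cumulant method is the case without remainders. Proposition~\ref{local} at $t=0$, applied to $\pm W$, also gives $\sup_x|\p(W\leq x)-\Phi(x)|\leq C\eps$.
\end{remark}

\section{Applications}\label{s3}

We treat local dependence of finite order, dependency graphs, and permutation sums. In the first two subsections, $W=\sum_{i\in\J}X_i$ and $n=\#\J$, where
\begin{equation}\label{bounded}
 \E X_i=0,\qquad |X_i|\leq\delta,\qquad \Var(W)=1.
\end{equation}

\subsection{Sums of locally dependent random variables}

Call every single index admissible, and call $(i_1,\ldots,i_{k+1})$ admissible if $(i_1,\ldots,i_k)$ is admissible and $i_{k+1}\in A_{i_1\cdots i_k}$, where the neighborhoods are as follows.

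\medskip\noindent(LD$^*m$) For each admissible $(i_1,\ldots,i_k)$ with $k\leq m$, there is a set $A_{i_1\cdots i_k}\subset\J$ of size at most $\kappa$ such that $(X_{i_1},\ldots,X_{i_k})$ is independent of the variables outside this set. Moreover, $A_{i_1\cdots i_k}\supset A_{i_1\cdots i_{k-1}}$ for $k\geq2$.

\medskip\noindent For $m=4$, these are the assumptions of \citet[Theorem~3.1]{LLL2026}. Let $L$ be the exponent formed from the cumulants $\Gamma_3,\ldots,\Gamma_m$ of $W$.

\begin{theorem}\label{ld}
Assume \eqref{bounded} and {\rm(LD$^*m$)} for some $m\geq2$. Put $\beta=n\kappa^2\delta^3$ and $\theta(x)=n\delta(12\kappa\delta x)^m$. For $x\geq0$ with $1+x\leq c/\beta$,
\begin{equation}\label{ld1}
 \frac{\p(W>x)}{1-\Phi(x)}=\exp\bigl[L(x)+O\{(1+x)(\beta+\theta(x))\}\bigr].
\end{equation}
If also $\theta(x)\leq1$, then
\begin{equation}\label{ld2}
 \frac{\p(W>x)}{1-\Phi(x)}=e^{\Lambda(x)}\bigl[1+O\{(1+x)\beta+\theta(x)\}\bigr].
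\end{equation}
\end{theorem}

For fixed $m$ and $\kappa$ and $\delta\asymp n^{-1/2}$, we have $\theta(x)\asymp x^mn^{-(m-1)/2}$. Lattice sums show that the term $(1+x)\beta$ is needed. The next result shows that the range of \eqref{ld2} and the other error term of \eqref{ld1} are optimal. The same therefore holds for Theorem~\ref{main}.

\begin{proposition}\label{sharp}
Fix $m\geq2$, and let $n$ run through the multiples of $m+1$. There are sums satisfying \eqref{bounded} and {\rm(LD$^*m$)}, with $\kappa=m+1$ and $\delta=n^{-1/2}$, that have the following properties.

\smallskip\noindent{\rm(a)} For each $a>0$, there are such sums $W_n$ and points $x_n\sim an^{(m-1)/(2m)}$ with
\[
 \frac{\p(W_n>x_n)}{1-\Phi(x_n)}\,e^{-\Lambda(x_n)}\longrightarrow e^{-a^{2m}/2}.
\]

\noindent{\rm(b)} Two such sums $W_+$ and $W_-$ have the same first $m$ cumulants and, for $0\leq x$ with $1+x\leq c_m\sqrt n$,
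\[
 \log\frac{\p(W_+>x)}{\p(W_->x)}\geq\frac{c_mx^{m+1}}{n^{(m-1)/2}}-\frac{C_m(1+x)}{\sqrt n}.
\]
\end{proposition}

\subsection{Dependency graphs and local statistics}

A graph on $\J$ is a dependency graph if $X_A$ and $X_B$ are independent whenever $A$ and $B$ are disjoint and no edge joins them. Let $\kappa$ and $\bar\kappa$ be the largest sizes of balls of radius one and three, so that $\kappa\leq\bar\kappa\leq\kappa^3$. Put $V=\kappa\sum_i\E X_i^2$. Under \eqref{bounded}, $1\leq V\leq n\kappa\delta^2$.

\begin{theorem}\label{graph}
Assume \eqref{bounded}. Then \eqref{cramer} and \eqref{stat} hold in each of the following cases.

\smallskip\noindent{\rm(a)} The summands have a dependency graph, and
\[
 \eps=C\delta\min\{\kappa\log(e\kappa),\ \kappa\log(eV),\ \bar\kappa\}.
\]

\noindent{\rm(b)} Each $X_i$ is a function of at most $s$ of the independent variables $\xi_1,\ldots,\xi_N$, each $\xi_\alpha$ is used by at most $d$ summands, and $\eps=Csd\delta$.
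\end{theorem}

Part (b) is the setting of \citet{FLS2020}. For lattice fields we take the graph that joins sites at $\ell^\infty$-distance at most $\ell$. Then $\bar\kappa\leq(6\ell+1)^p$, which gives the following.

\begin{corollary}\label{mdep}
For an $\ell$-dependent field on a finite subset of $\mathbb Z^p$ satisfying \eqref{bounded}, the expansion \eqref{cramer} holds with $\eps=C(6\ell+1)^p\delta$.
\end{corollary}

For a sequence with $\delta\asymp n^{-1/2}$, the range is $\sqrt n/(\ell+1)$. The range is $n^{3/10}(\ell+1)^{-6/5}$ in \citet[Corollary~3.1]{LLL2026}, and the bound of \citet{FMN2016} gives $\sqrt n/(\ell+1)^2$.

\begin{remark}
Split each term of a standardized sum of independent signs into $\kappa$ equal summands. Then $|W|\leq1/(\kappa\delta)$, and $W$ has lattice span $2\kappa\delta$. So $\eps$ cannot be of smaller order than $\kappa\delta$. Part (a) is therefore optimal up to the logarithm, and Corollary~\ref{mdep} is optimal for fixed $p$.
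\end{remark}

\begin{remark}
For bounded degrees, Remark~\ref{analytic} gives the Berry--Esseen bound $O_\kappa(\delta)$, with no condition relating the variance to $n$. The earlier estimates known to us involve $n$ or a sum of moments. For example, \citet{Ja2026} bounds the Kolmogorov distance by $C\kappa^2\sum_i\E|X_i|^3$, without assuming boundedness. For fixed $\kappa$, \citet[Lemma~49]{WH2026} bound $|\psi(t)-t^2/2|$ by a multiple of $\delta|t|^3\sum_i\E X_i^2$. The theorem of \citet{MS2019} for zero-free generating functions contains a factor $\log n$.

It also follows that the Lindeberg condition alone implies asymptotic normality for dependency graphs of bounded degree. Indeed, truncate at a level $a_n$ that tends to zero slowly, and recenter. The discarded sum has variance at most $\kappa\sum_i\E\{X_i^2\I(|X_i|>a_n)\}\to0$, and our bound applies to the rest. \citet[Theorem~1.1]{J2021} proved this for $\ell$-dependent sequences.
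\end{remark}

\subsection{Generalized combinatorial central limit theorem}

Let $(X_{i,j})_{i,j\leq n}$ be independent variables whose means sum to zero in each row and column. Let $\pi$ be an independent uniform permutation, and suppose that $W=\sum_iX_{i,\pi(i)}$ has variance one.

\begin{theorem}\label{cclt}
Suppose that
\begin{equation}\label{cc}
 \max_{i,j}\E e^{|X_{i,j}|/\delta}\leq3,\qquad
 \frac1n\sum_{i,j}\E\bigl\{X_{i,j}^2e^{|X_{i,j}|/\delta}\bigr\}\leq3.
\end{equation}
Then \eqref{cramer} and \eqref{stat} hold with $\eps=C\delta$.
\end{theorem}

\begin{remark}
The usual variance formula gives $n^{-1}\sum_{i,j}\E X_{i,j}^2\leq1$. Hence \eqref{cc} holds if $|X_{i,j}|\leq\delta$. It also holds with $\delta=C_Bn^{-1/2}$ if $\E e^{\sqrt n|X_{i,j}|/B}\leq B$. At this scale our range is $\sqrt n$. The range is $n^{1/6}$ in \citet{CFS2013} and \citet{LZ2023}, and $n^{1/4}$ for bounded entries in \citet[Theorem~3.2]{LLL2026}. The proof is a short consequence of two known theorems on permanents.
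\end{remark}

\section{Proof of Theorem \ref{main}}\label{s4}

For every $x$, changing the measure gives
\begin{equation}\label{tilt}
 \p(W>x)=e^{\psi(t)-tx}\,\E_t\{e^{-t(W-x)}\I(W>x)\}.
\end{equation}
We state one estimate for each factor. Both assume (B1)--(B4) and are proved in Section~\ref{s6}.

\begin{lemma}[Exponential moments]\label{mgf}
For $|z|\leq1/(2\eps)$, we have $|\Gamma'(z)-z|\leq C\eps|z|^2$ and $|\Gamma''(z)-1|\leq C\eps|z|$. For $0\leq t\leq\min\{T,1/(2\eps)\}$,
\[
 |\psi'(t)-\Gamma'(t)|\leq\omega(t),\qquad |\psi(t)-\Gamma(t)|\leq t\omega(t),\qquad
 \omega(t)\leq(1+t)\Delta+\eps t^2.
\]
\end{lemma}

In the second estimate, the kernel contributes in proportion to the length of the interval.

\begin{proposition}[Normal approximation of tilted intervals]\label{local}
There are absolute constants $c_0,C_1>0$ with the following property. If $\Delta\leq1$, $0\leq t\leq\min\{T,c_0/\eps\}$, $\omega(t)\leq1$ and $|x-\Gamma'(t)|\leq\omega(t)$, then for every $h>0$,
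\begin{equation}\label{localeq}
 \Bigl|\p_t(0<W-x\leq h)-\Phi(h)+\tfrac12\Bigr|
 \leq C_1\bigl[\Delta+r(t)+\{\omega(t)+\eps t\}\min(h,1)\bigr].
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mu(t)=e^{t^2/2}\{1-\Phi(t)\}=\int_0^\infty e^{-tv}\phi(v)\,dv$. For $t\geq0$,
\begin{equation}\label{mills}
 \mu(t)\asymp\frac1{1+t},\qquad |(\log\mu)'(t)|\leq\frac C{1+t}.
\end{equation}

We prove (i) for all $t\leq\min\{T,c_0/\eps\}$. By Lemma~\ref{mgf}, both choices of $x$ are covered by Proposition~\ref{local}. For $t>0$, the expectation in \eqref{tilt} equals
\[
 \int_0^\infty te^{-th}\,\p_t(0<W-x\leq h)\,dh,
\]
and the same integral of $\Phi(h)-1/2$ equals $\mu(t)$. Since $\int_0^\infty te^{-th}\min(h,1)\,dh\leq2/(1+t)$, the difference is at most $C[\Delta+r(t)+\{\omega(t)+\eps t\}/(1+t)]$. Dividing by $\mu(t)$ proves \eqref{main1}. For $t=0$, let $h\to\infty$ in \eqref{localeq}.

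For (ii), take $c\leq c_0/4$ so small that $1/2\leq\Gamma''\leq3/2$ on $[0,4x]$. Then $\lambda$ exists and is unique, $\lambda\asymp x$, and $|\lambda-x|\leq C\eps x^2$. By \eqref{mills}, $\mu(\lambda)=\mu(x)e^{O(\eps x)}$. Write
\[
 \omega=\omega(2\lambda),\qquad E=(1+\lambda)(\Delta+\omega),\qquad J=\p(W>x)e^{\lambda x-\Gamma(\lambda)}.
\]
We must show that $\log\{J/\mu(\lambda)\}=O(E)$. If $E\leq c_1$ for a small absolute constant $c_1$, this follows from (i) and Lemma~\ref{mgf}. Suppose then that $E>c_1$. It now suffices to prove
\begin{equation}\label{goal}
 ce^{-CE}\leq(1+\lambda)J\leq Ce^{CE}.
\end{equation}
Fix $c_2=1/(60C_1)$, where we may assume $C_1\geq1$, and take $c$ much smaller than $c_2$.

First suppose that $\omega\leq c_2$. The upper bound follows from (i). Put $h=20C_1(\Delta+\omega)\leq1$. Since $\Phi(h)-1/2\geq h/5$ and $C_1(\omega+\eps\lambda)\leq1/20$, Proposition~\ref{local} gives $\p_\lambda(0<W-x\leq h)\geq h/10$. Hence $J\geq e^{-\lambda(\omega+h)}h/10$. As $(1+\lambda)h=20C_1E$, the lower bound follows.

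Now suppose that $\omega>c_2$. Chernoff's bound gives $J\leq e^{\lambda\omega}$, and $1+\lambda\leq E/c_2$. This proves the upper bound. By Lemma~\ref{mgf}, $\omega\leq10c(1+\lambda)$. Thus $\lambda$ is large, and the numbers $h=2\omega+5$ and $s=\lambda+h$ satisfy $s+1\leq2\lambda$. Markov's inequality, the convexity of $\psi$ and Lemma~\ref{mgf} give
\begin{align*}
 \p_s(W\leq x)&\leq e^{x-\psi'(s-1)}\leq e^{\omega-(h-1)/2}=e^{-2},\\
 \p_s(W>x+3h)&\leq e^{\psi'(s+1)-x-3h}\leq e^{\omega+3(h+1)/2-3h}\leq e^{-6}.
\end{align*}
Therefore $\p(W>x)\geq\frac12e^{\psi(s)-sx-3sh}$. Since $\psi(s)\geq\Gamma(s)-s\omega$ and $\Gamma(s)-sx\geq\Gamma(\lambda)-\lambda x$, we obtain $J\geq\frac12e^{-C\lambda\omega}$. This completes \eqref{goal}.
\end{proof}

\section{Proofs of applications}\label{s5}

\subsection{Proofs of Theorem \ref{ld} and Proposition \ref{sharp}}

The following lemma carries the fourth-order construction of \citet{LLL2026} to every order, with geometric constants. Its proof is in Appendix~\ref{aA}.

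\begin{lemma}\label{ldstein}
Under the assumptions of Theorem~\ref{ld}, the identity \eqref{stein} holds for all complex exponentials, with $R_j=0$, $\Gamma_j=\cum_j(W)$ for $j\leq m$, and $\Gamma_j=0$ for $j>m$. The measure $K$ is supported on $[-\kappa\delta,\kappa\delta]$, and
\[
 |K|(\mathbb R)\leq n\delta(3\kappa\delta)^m,\qquad
 |\Gamma_j|\leq(j-1)!\,n\delta(3\kappa\delta)^{j-1}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ld}]
We have $1=\sum_i\sum_{j\in A_i}\E X_iX_j\leq n\kappa\delta^2$. By Lemma~\ref{ldstein}, (B1)--(B4) therefore hold for every $T$, with $\eps=25\beta$, $r_j=0$ and $\vartheta=en\delta(3\kappa\delta)^m$. Since $\lambda\leq2x$, formula \eqref{main2} gives \eqref{ld1}.

By Lemma~\ref{mgf}, $|\psi'(t)-t|\leq C\eps t^2$. Hence $\psi'(t)=x$ for some $t\in[0,2x]$ with $|t-x|\leq C\eps x^2$. For this $t$, we have $\psi(t)-tx=\Lambda(x)-x^2/2$ and $\vartheta t^m\leq\theta(x)$. Now \eqref{main1} and \eqref{mills} give \eqref{ld2}.
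\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Divide $\J$ into blocks of size $m+1$, and let $\eta$ be a random sign with any law. Given $\eta$, let the blocks be independent, each uniform on the vectors in $\{-\delta,\delta\}^{m+1}$ whose signs have product $\eta$. Any $m$ variables in a block are independent and symmetric, and they are independent of $\eta$ and the other blocks. So \eqref{bounded} and (LD$^*m$) hold, with the blocks as neighborhoods. Given $\eta=\pm1$, the logarithmic moment generating function of $W$ is
\[
 \psi_\pm(t)=\frac n{m+1}\log\{\cosh^{m+1}(t\delta)\pm\sinh^{m+1}(t\delta)\}.
\]

(a) Put $t=an^{(m-1)/(2m)}$ and choose $\p(\eta=\pm1)$ proportional to $e^{-\psi_\pm(t)}$. Then $\eta$ is symmetric under $\p_t$. Let $x_n=\psi'(t)=\{\psi_+'(t)+\psi_-'(t)\}/2$. Since $t\delta\to0$,
\[
 x_n\sim t,\qquad \psi_\pm'(t)-x_n\to\pm a^m,\qquad \psi_\pm''(t)\to1.
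\]
Under $\p_t$ and given $\eta$, the blocks are i.i.d. The Berry--Esseen theorem applies with error $O_m(n^{-1/2})=o(1/t)$, and it gives
\[
 t\,\E_t\{e^{-t(W-x_n)}\I(W>x_n)\}\longrightarrow\phi(a^m).
\]
Since $t\mu(x_n)\to\phi(0)$, the claim follows from \eqref{tilt}.

(b) Let $W_\pm$ correspond to $\eta\equiv\pm1$. These are sums of i.i.d.\ blocks, so \eqref{cramer} holds for both, with exponents $\Lambda_\pm$. If $\psi_+'(t)=x$, then $t\asymp x$ and
\[
 \Lambda_+(x)-\Lambda_-(x)\geq\psi_+(t)-\psi_-(t)\geq\frac{2n}{m+1}\tanh^{m+1}(t\delta).
\]
Also $\psi_+-\psi_-$ vanishes to order $m+1$ at zero. This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{graph}}

By Remark~\ref{analytic}, it suffices to prove \eqref{stat}. We use two lemmas, proved in Appendix~\ref{aB}. Part (b) of the first is a version of the argument of \citet{MS2019}.

\begin{lemma}\label{complex}
Let $W$ be standardized, and suppose that $M$ is analytic and has no zeros in $|z|<R$. Let $H\geq1$.

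\smallskip\noindent{\rm(a)} If $\psi(t)\leq HR^2$ for $-R<t<R$, then $|\cum_j(W)|\leq2Hj!R^{2-j}$ for $j\geq2$. Consequently, $|\psi''|\leq CH$ in $|z|\leq R/2$.

\smallskip\noindent{\rm(b)} If $|\psi''|\leq H$ in $|z|<R$, then \eqref{stat} holds with $\eps=C\log(eH)/R$.
\end{lemma}

The second lemma is the main step. Its bounds do not involve $n$.

\begin{lemma}\label{key}
Under the assumptions of Theorem~\ref{graph}{\rm(a)}, $M$ has no zeros in $|z|\leq1/(64\kappa\delta)$. Moreover,
\[
 |\psi''(z)|\leq C\kappa^4\quad\text{for }|z|\leq\frac c{\kappa\delta},\qquad
 |\psi''(z)|\leq2\quad\text{for }|z|\leq\frac c{\bar\kappa\delta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{graph}]
(a) Lemmas~\ref{key} and~\ref{complex}(b) give the first and third terms of the minimum. For the second, color the graph properly with $\kappa$ colors, as in \citet{J2004}. Each color class is an independent family. H\"older's inequality and the bound $e^y\leq1+y+y^2$ for $|y|\leq1$ give $\psi(t)\leq Vt^2$ for $|t|\leq1/(\kappa\delta)$. Now apply both parts of Lemma~\ref{complex}.

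(b) Join two summands when they use a common variable. This is a dependency graph with $\kappa\leq sd$, so $M$ has no zeros in $|z|\leq R=1/(64sd\delta)$. By Lemma~\ref{complex}(a), it suffices to show that $\psi(t)\leq4t^2$ for $|t|\leq R$.

Let $\mathcal F_\alpha=\sigma(\xi_1,\ldots,\xi_\alpha)$, and put
\[
 D_\alpha=\E(W\mid\mathcal F_\alpha)-\E(W\mid\mathcal F_{\alpha-1}),\qquad
 v_\alpha=\{\E(D_\alpha^2\mid\mathcal F_{\alpha-1})\}^{1/2},\qquad Q=\sum_\alpha v_\alpha^2.
\]
Then $\E Q=1$. Only the summands that use $\xi_\alpha$ contribute to $D_\alpha$. The contribution of $X_i$ is bounded by $2\delta$ and depends only on the variables used by $X_i$. In particular $|2tD_\alpha|\leq1$, so $\E e^{2tW-4t^2Q}\leq1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{MQ}
 M(t)\leq(\E e^{4t^2Q})^{1/2}.
\end{equation}

We show that $Q$ is self-bounding; compare \citet{M2019}. Let $n_{\alpha\gamma}$ count the summands that use both $\xi_\alpha$ and $\xi_\gamma$. This symmetric matrix has row sums, and hence operator norm, at most $sd$. Let $Q^{(\gamma)}$ be obtained by replacing $\xi_\gamma$ with an independent copy. This replacement changes $D_\alpha$, and hence $v_\alpha$, by at most $4\delta n_{\alpha\gamma}$. Thus $Q-Q^{(\gamma)}\leq8\delta\sum_\alpha n_{\alpha\gamma}v_\alpha$, and
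\[
 \sum_\gamma(Q-Q^{(\gamma)})_+^2\leq aQ,\qquad a=64(sd\delta)^2.
\]
By \citet[Theorem~5]{BLM2003}, this inequality implies $\log\E e^{y(Q-\E Q)}\leq ay^2\E Q/(1-ay)$ for $0<y<1/a$. Taking $y=4t^2\leq1/(2a)$ gives $\E e^{4t^2Q}\leq e^{8t^2}$. Now use \eqref{MQ}.
\end{proof}

\subsection{Proof of Theorem \ref{cclt}}

\begin{proof}
We have $M(z)=\per(\E e^{zX_{i,j}})/n!$. For $|z|\leq1/(3\delta)$, Jensen's inequality gives $|\E e^{zX_{i,j}}-1|\leq3^{1/3}-1<1/2$. A complex matrix whose entries lie within $1/2$ of $1$ has a nonzero permanent \citep[Theorem~3.6.1]{B2016}. Hence $M$ has no zeros in this disc.

\citet{CLL2006} proved that $|\per(a_{i,j})|/n!\leq\prod_i(n^{-1}\sum_j|a_{i,j}|^2)^{1/2}$. We combine this with $e^y\leq1+y+y^2e^{|y|}/2$ and the row centering. For real $|t|\leq1/(3\delta)$, we obtain
\[
 M(t)\leq\prod_i\Bigl(\frac1n\sum_j\E e^{2tX_{i,j}}\Bigr)^{1/2}
 \leq\exp\Bigl[\frac{t^2}n\sum_{i,j}\E\{X_{i,j}^2e^{|X_{i,j}|/\delta}\}\Bigr]\leq e^{3t^2}.
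\]
Lemma~\ref{complex}(a) and Remark~\ref{analytic} complete the proof.
\end{proof}

\section{Proofs of the auxiliary results in Section \ref{s4}}\label{s6}

Put $\mathcal R(z)=\sum_jR_jz^{j-1}$, $\mathcal K(z)=z^m\int e^{zu}K(du)$ and $\|K\|=\int e^{|u|/\eps}|K|(du)$. Then $|\mathcal K(z)|\leq\|K\||z|^m$ for $|z|\leq1/\eps$, and (B1) reads
\begin{equation}\label{symbol}
 \E\{We^{zW}\}=\E\bigl[\{\Gamma'(z)+\mathcal K(z)+\mathcal R(z)\}e^{zW}\bigr].
\end{equation}

\begin{proof}[Proof of Lemma \ref{mgf}]
The bounds on $\Gamma$ follow by summing geometric series. Take $z=t$ in \eqref{symbol} and divide by $M(t)$. Then (B2) and (B3) give the bound on $\psi'-\Gamma'$, and integration gives the next one. Finally, $t\leq1/\eps$ implies $r(t)\leq(1+t)\Delta$ and $\vartheta t^m\leq\eps t^2$.
\end{proof}

We need a smoothing density that dominates its images under analytic multipliers. We write $\hat q$ for the characteristic function of $q$, and $q_\tau(y)=q(y/\tau)/\tau$.

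\begin{lemma}\label{smooth}
There is a probability density $q(y)\asymp(1+|y|)^{-4}$, with $\hat q$ supported on $[-1,1]$, that has the following property. If $F$ is analytic and bounded by $B$ in $|\zeta|<2/\tau$, then
\[
 q_{\tau,F}(y)=\frac1{2\pi}\int e^{-isy}F(is)\hat q(\tau s)\,ds
\]
satisfies $|q_{\tau,F}^{(k)}(y)|\leq CB\tau^{-k}q_\tau(y)$ for $k=0,1,2$.
\end{lemma}

\begin{proof}
By scaling, let $\tau=1$. Differentiation replaces $F(\zeta)$ by $-\zeta F(\zeta)$, so we may also take $k=0$. Let $g$ be the normalized square of the inverse Fourier transform of a smooth, real, even bump supported on $[-1/2,1/2]$. Let $w$ be the density proportional to $(1+y^2)^{-2}$, and put $q=g*w$. Since
\[
 c(1+|v|)^{-4}\leq w(y-v)/w(y)\leq C(1+|v|)^4,
\]
we have $q\asymp w$. Moreover, $q_{1,F}=g_F*w$, where $g_F$ has Fourier transform $F(is)\hat g(s)$. Cauchy's estimates and six integrations by parts give $|g_F(v)|\leq CB(1+|v|)^{-6}$. Hence $|q_{1,F}|\leq CBw$.
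\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $Y=W-x$ and $\tau=C_0\eps$, where $C_0\geq16$ will be chosen in Step~2, and assume $c_0\leq1/8$. Let $\xi$ have density $q$ and be independent of all other variables. Under $\p_t$, the variable $Y+\tau\xi$ has density $p(y)=\E_tq_\tau(y-Y)$.

\smallskip\noindent\textit{Step 1.}\quad We derive a differential equation for $p$. Put $G(z)=\Gamma'(z)-z+\mathcal K(z)$ and $A=1+\eps^{1-m}\|K\|$. By (B3) and (B4), $\E(A\mid W)\leq2$ and $|G(z)|\leq CA\eps|z|^2$ for $|z|\leq1/(2\eps)$. Cauchy's estimates give $|G''|\leq CA\eps$ in $|z|\leq1/(4\eps)$, and so $|G'(t)|\leq CA\eps t$. For $|\zeta|<2/\tau$ we have $|t+\zeta|\leq1/(4\eps)$, and we may write
\[
 G(t+\zeta)=G(t)+\zeta G'(t)+\zeta^2F_2(\zeta),\qquad
 \mathcal R(t+\zeta)=\mathcal R(t)+\zeta F_1(\zeta).
\]
Here $|F_2|\leq CA\eps$. Since $(j-1)4^{2-j}\leq1$, we also have $|F_1|\leq B=\sum_{j\geq2}\eps^{2-j}|R_j|$, with $\E_tB\leq\Delta$. The variable $\alpha=t-x+G(t)=\Gamma'(t)-x+\mathcal K(t)$ satisfies $\E(|\alpha|\mid W)\leq2\omega(t)$.

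Take $z=t+is$ in \eqref{symbol}, with $|s|\leq1/\tau$. Dividing by $M(t)e^{isx}$ gives
\[
 \E_t\{(Y-is)e^{isY}\}
 =\E_t\Bigl[\bigl\{\alpha+\mathcal R(t)+is\bigl(G'(t)+F_1(is)\bigr)+(is)^2F_2(is)\bigr\}e^{isY}\Bigr].
\]
Multiply by $e^{-isy}\hat q(\tau s)/(2\pi)$ and integrate over $s$. Each factor $is$ becomes $-d/dy$, so
\begin{equation}\label{ode}
 p'+yp=a_0+b_0-(a_1+b_1)'+a_2'',
\end{equation}
where the real functions on the right are
\begin{gather*}
 a_0=\E_t\{\alpha q_\tau(y-Y)\},\qquad a_1=\E_t\{G'(t)q_\tau(y-Y)\},\qquad a_2=\E_tq_{\tau,F_2}(y-Y),\\
 b_0=\E_t\bigl[\{\mathcal R(t)+y-Y\}q_\tau(y-Y)\bigr],\qquad b_1=\E_tq_{\tau,F_1}(y-Y).
\end{gather*}
Conditional expectations given $W$ are the same under $\p$ and $\p_t$. Conditioning on $W$ and using Lemma~\ref{smooth}, we obtain
\begin{gather}
 |a_0|\leq2\omega(t)p,\qquad |a_1|\leq C\eps tp,\qquad |a_2|\leq C\eps p,\qquad |a_2'|\leq Cp/C_0,\label{abounds}\\
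 \|b_0\|_1\leq r(t)+C\tau,\qquad \|b_1\|_1\leq C\Delta,\qquad \|b_1\|_\infty\leq C\Delta/\tau.\label{bbounds}
\end{gather}
These constants do not depend on $C_0$ or $c_0$.

\smallskip\noindent\textit{Step 2.}\quad We bound $p$. Fix $C_0$ large and $c_0$ small, so that $|a_1|+|a_2'|\leq p/2$. Put $u=p+a_1+b_1-a_2'$. Then $\|u\|_1\leq C$ and $p\leq2|u|+2|b_1|$. By \eqref{ode}, the derivative $u'=a_0+b_0-yp$ is integrable. For bounded Lipschitz $f$, integration by parts gives
\begin{equation}\label{weak}
 \int yfp=\int f(a_0+b_0)+\int f'u.
\end{equation}
The choice $f(y)=\max\{-1,\min(y,1)\}$ shows that $\int|y|p\leq C$. Hence $\|u\|_\infty\leq\|u'\|_1\leq C$. Consequently,
\begin{equation}\label{density}
 p\leq C+2|b_1|,\qquad \|p\|_\infty\leq C\Delta/\eps.
\end{equation}

\smallskip\noindent\textit{Step 3.}\quad The function $f_z(y)=\Phi(\min(y,z))\{1-\Phi(\max(y,z))\}/\phi(y)$ solves the Stein equation $f_z'-yf_z=\I(y\leq z)-\Phi(z)$. By \citet[Lemma~2.3]{CGS2011}, $0<f_z\leq1$, $|f_z'|\leq1$, and $yf_z(y)$ is increasing with values in $[-1,1]$. The monotonicity of Mills' ratio gives $|\partial_zf_z|\leq1$.

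Put $f=f_h-f_0$ and $h_1=\min(h,1)$. Then $|f|\leq h_1$, $|f'|\leq2$, and $f'$ has total variation at most $6$. The Stein equation also gives $|f'(y)|\leq\I(0<y\leq h)+(1+|y|)h_1$. By Step~2, it follows that $\int|f'|p\leq C(h_1+\Delta)$. From \eqref{weak},
\[
 \int_0^hp-\Phi(h)+\tfrac12=\int(f'-yf)p=\int f'(a_2'-a_1-b_1)-\int f(a_0+b_0).
\]
Integration by parts and \eqref{density} give $|\int f'a_2'|\leq6\|a_2\|_\infty\leq C\Delta$. By \eqref{abounds} and \eqref{bbounds}, the terms containing $a_1$, $b_1$, $a_0$ and $b_0$ are at most
\[
 C\eps t(h_1+\Delta),\qquad C\Delta,\qquad 2\omega(t)h_1,\qquad r(t)+C\eps,
\]
respectively. This proves \eqref{localeq} with $Y+\tau\xi$ in place of $Y$.

\smallskip\noindent\textit{Step 4.}\quad Since $q\geq c$ on $[-1,1]$, we have $\p_t(|Y-z|\leq\tau)\leq C\tau p(z)\leq C\Delta$ for every $z$. Covering a longer interval by such intervals gives
\[
 |\p_t(Y\leq z)-\p_t(Y+\tau\xi\leq z)|\leq\p_t(|Y-z|\leq\tau|\xi|)\leq C\Delta(1+\E|\xi|)\leq C\Delta.
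\]
Apply this with $z=0$ and $z=h$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{ldstein}}\label{aA}

\begin{proof}
A term of order $k\leq m$ is an expression $z^{k-1}\E\{Ze^{zW}\}$, where $Z$ is a bounded function of $(X_{i_1},\ldots,X_{i_k})$ for an admissible tuple. Its size is $\|Z\|_\infty$. With $Y=\sum_{j\in A_{i_1\cdots i_k}}X_j$, independence gives
\[
 z^{k-1}\E\{Ze^{zW}\}=z^{k-1}(\E Z)M(z)+z^{k-1}\E\{(Z-\E Z)(1-e^{-zY})e^{zW}\}.
\]
Insert the Taylor expansion
\[
 1-e^{-zY}=-\sum_{l=1}^{m-k}\frac{(-zY)^l}{l!}-\frac{(-zY)^{m-k+1}}{(m-k)!}\int_0^1(1-v)^{m-k}e^{-vzY}dv.
\]
Because the neighborhoods are nested, expanding $Y^l$ produces terms of order $k+l$. Their total size is at most $2\|Z\|_\infty(\kappa\delta)^l/l!$. The integral contributes a kernel term, supported on $[-\kappa\delta,\kappa\delta]$. Its total variation obeys the same bound with $l=m-k+1$.

Start with $\E\{We^{zW}\}=\sum_i\E\{X_ie^{zW}\}$ and treat the orders $1,\ldots,m$ in turn. Let $S_k$ be the total size at order $k$, and let $S_{m+1}$ be the resulting bound on $|K|(\mathbb R)$. Then $S_1\leq n\delta$ and $S_k\leq2\sum_{l=1}^{k-1}S_{k-l}(\kappa\delta)^l/l!$. Since $2(e^{1/3}-1)<1$, induction gives $S_k\leq n\delta(3\kappa\delta)^{k-1}$. We have proved
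\[
 \E\{We^{zW}\}=M(z)\sum_{k=1}^md_kz^{k-1}+z^m\E\int e^{z(W+u)}K(du),\qquad |d_k|\leq S_k.
\]
Dividing by $M(z)$ and expanding at zero shows that $d_k=\cum_k(W)/(k-1)!$.
\end{proof}

\section{Proofs of Lemmas \ref{complex} and \ref{key}}\label{aB}

\begin{proof}[Proof of Lemma \ref{complex}]
Put $u(x,y)=\re\psi(x+iy)$. Since $|M(x+iy)|\leq M(x)$, we have $u(x,y)\leq u(x,0)$.

(a) We have $\re\psi\leq HR^2$ in the disc, and $\psi(0)=0$. By Carath\'eodory's inequality, the $j$th Taylor coefficient of $\psi$ is at most $2HR^{2-j}$ in modulus. Summing the series bounds $\psi''$.

(b) We have $|\psi'|\leq HR$. Let $\rho=R/\{C_0\log(eH)\}$ with $C_0\geq8$, and fix $0<b\leq\rho$. On the rectangle $|x|\leq R/2$, $0\leq y\leq b$, consider the harmonic function
\[
 g(x,y)=u(x,y)-u(x,2b-y)+2HRb\,\frac{\cosh\{\pi x/(2b)\}}{\cosh\{\pi R/(4b)\}}\sin\frac{\pi(b-y)}{2b}.
\]
It vanishes on the top side and is nonnegative on the bottom side. On the vertical sides, the difference of the first two terms is at least $-2HR(b-y)$, and the last term is at least $2HR(b-y)$. By the maximum principle, $g\geq0$. Divide by $b-y$ and let $y\uparrow b$. Since $\partial_yu=-\im\psi'$, we obtain, for $|x|\leq R/4$,
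\[
 \im\psi'(x+ib)\geq-\pi HRe^{-\pi R/(8\rho)}\geq-\rho,
\]
provided that $C_0$ is large enough.

Hence $v(\varphi)=\im\psi'(\rho e^{i\varphi})$ satisfies $|v|\leq v+2\rho$ on $[0,\pi]$. Its $k$th sine coefficient is $\cum_{k+1}(W)\rho^k/k!$, and the first is $\rho$. We use $|\sin k\varphi|\leq k\sin\varphi$, as in the classical coefficient bound for typically real functions, and find
\[
 \frac{|\cum_{k+1}(W)|\rho^k}{k!}\leq\frac{2k}\pi\int_0^\pi\{v(\varphi)+2\rho\}\sin\varphi\,d\varphi\leq4k\rho.
\]
This is \eqref{stat} with $\eps=4/\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We duplicate the variables, as in \citet{G1970}. Let $X'$ be an independent copy of $X=X_\J$, with sum $W'$. The pairs $(X_i,X_i')$ have the same dependency graph. Put
\[
 U_i=X_i-X_i',\qquad U=W-W',\qquad f_i=e^{z(X_i+X_i')}-1,\qquad f_S=\prod_{i\in S}f_i.
\]
For $|z|\leq1/(64\kappa\delta)$, we have $|f_i|\leq b$, where $b=4|z|\delta\leq1/(16\kappa)$. Write $N[S]$ for the closed neighborhood of $S$, and put $Z(A)=\E\prod_{i\in A}(1+f_i)$. A given vertex lies in at most $(4\kappa)^{k-1}$ connected sets of size $k$. Indeed, such a set is determined by a rooted plane tree with $k-1$ edges and a choice of neighbor for each edge.

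\smallskip\noindent\textit{Step 1.}\quad We use the standard induction for polymer models \citep{D1996,SS2005} to show that
\begin{equation}\label{ratio}
 Z(A)\neq0,\qquad\Bigl|\frac{Z(A)}{Z(A\setminus\{i\})}-1\Bigr|\leq\frac1{2\kappa},\qquad i\in A.
\end{equation}
Expand the product and group the terms by the component that contains $i$. This gives
\[
 Z(A)=Z(A\setminus\{i\})+\sum_{\substack{i\in S\subset A\\ S\text{ connected}}}(\E f_S)\,Z(A\setminus N[S]).
\]
By the induction hypothesis, $|Z(A\setminus N[S])/Z(A\setminus\{i\})|\leq\{1-1/(2\kappa)\}^{-\kappa\#S}\leq2^{\#S}$. The relative error is therefore at most $\sum_{k\geq1}(4\kappa)^{k-1}(2b)^k\leq4b$, which proves \eqref{ratio}. In particular,
\begin{equation}\label{ratio2}
 M(z)^2=Z(\J)\neq0,\qquad |Z(\J\setminus N[S])/Z(\J)|\leq2^{\#S}\quad\text{for every }S.
\end{equation}

\smallskip\noindent\textit{Step 2.}\quad Let $g_S=\prod_B(f_B-\E f_B)$, where $B$ runs over the components of $S$, and let $g_\varnothing=1$. Then $|g_S|\leq(2b)^{\#S}$, and $\E g_S=0$ for $S\neq\varnothing$. Expand $\prod_i(1+f_i)$ over subsets, and split the factor of each component into its mean and its centered part. Collecting the centered parts gives
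\[
 e^{z(W+W')}=\sum_{S\subset\J}Z(\J\setminus N[S])\,g_S.
\]
Since $\E\{U^2e^{z(W+W')}\}=2M(z)^2\psi''(z)$ and $\E U^2=2$, it follows from \eqref{ratio2} that
\begin{equation}\label{expansion}
 |\psi''(z)-1|\leq\frac12\sum_{S\neq\varnothing}2^{\#S}|\E\{U^2g_S\}|.
\end{equation}

\smallskip\noindent\textit{Step 3.}\quad Let $S_1,\ldots,S_p$ be nonempty, disjoint and mutually nonadjacent. Let $h_l$ be a bounded centered function of $(X_{S_l},X'_{S_l})$ that is unchanged when $X$ and $X'$ are exchanged. Given $i,j\in\J$, form a graph with nodes $\{i\},\{j\},S_1,\ldots,S_p$, joining nodes that meet or are adjacent. We claim that
\begin{equation}\label{vanish}
 \E\{U_iU_jh_1\cdots h_p\}=0\quad\text{unless this graph is connected.}
\end{equation}
The expectation factorizes over the components. A component containing neither $\{i\}$ nor $\{j\}$ is a single $S_l$, and its factor is $\E h_l=0$. A component containing exactly one of them gives a variable that changes sign under the exchange, so its mean is also zero. This proves \eqref{vanish}.

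Now suppose that the sets $S_l$ are at mutual distance at least four, and that the $h_l$ are real with $|h_l|\leq1$. No choice of $i$ and $j$ connects two of the sets. By \eqref{vanish}, $U^2$ is orthogonal to every product of two or more of the $h_l$. Hence, for all signs $\sigma_l$,
\[
 0\leq\E\Bigl\{U^2\prod_l(1+\sigma_lh_l)\Bigr\}=2+\sum_l\sigma_l\E\{U^2h_l\}.
\]
Choosing the signs gives
\begin{equation}\label{harnack}
 \sum_l|\E\{U^2h_l\}|\leq2,
\end{equation}
whatever the number of sets.

\smallskip\noindent\textit{Step 4.}\quad Call $S$ linked if $S\cup\{i,j\}$ is connected for some $i,j\in\J$. Applying \eqref{vanish} to the components of $S$ shows that only linked sets contribute to \eqref{expansion}. Let $n_k$ be the largest number of linked sets of size $k$ that contain a given vertex. A linked set arises from a connected set by deleting at most two vertices. It is also connected in the graph that joins vertices at distance at most three. Therefore
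\begin{equation}\label{count}
 n_k\leq\min\bigl\{3(k+2)^2(4\kappa)^{k+1},\ (4\bar\kappa)^{k-1}\bigr\}.
\end{equation}

A linked set of size $k$ is within distance three of at most $k\bar\kappa n_k$ such sets, itself included. Greedy coloring thus divides these sets into at most $k\bar\kappa n_k$ classes, each with mutual distances at least four. In each class, apply \eqref{harnack} to the real and imaginary parts of $g_S/(2b)^k$. Then \eqref{expansion} gives
\[
 |\psi''(z)-1|\leq2\sum_{k\geq1}k\bar\kappa n_k(4b)^k.
\]
By the first bound in \eqref{count} and $\bar\kappa\leq\kappa^3$, the right side is at most $C\kappa^4$ when $b\leq c/\kappa$. By the second bound, it is at most one when $b\leq c/\bar\kappa$.
\end{proof}

\end{document}
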